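\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remar}[equation]{Remark}
\newenvironment{remark}{\begin{remar}\rm}{\end{remar}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}{$\Box$}\medskip}

\begin{document}
\title{The Casson invariant is the only finite type invariant determined by Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
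\maketitle

\begin{abstract}
The Casson invariant $\lambda$ is the first finite type invariant of homology $3$-spheres, and it can be read from their Floer homologies. We prove that Floer homology contains no other finite type information. For any integers $n\geq 1$ and $l$, we construct a set of homology spheres that meets every $Y_n$-equivalence class with Casson invariant $l$, and whose elements all have the same absolutely graded Heegaard Floer module, the same instanton homology and the same homology cobordism class. Hence a finite type invariant, with values in any abelian group, is determined by Floer homology if and only if it is a function of $\lambda$. We also prove that the rational Vassiliev invariants determined by the full knot Floer complex are exactly the polynomials in the coefficients of the Conway polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, a \emph{$\ZZ$-sphere} is a closed oriented smooth $3$-manifold with the integral homology of $S^3$, and $\lambda$ denotes the Casson invariant.

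\subsection{General introduction}

Two large families of invariants of $\ZZ$-spheres extend the Casson invariant. The first consists of the finite type invariants of Ohtsuki, Goussarov and Habiro. The rational ones are gathered in the LMO invariant \cite{lmo,le}, and also in the configuration space invariant $Z$ of Kontsevich, Kuperberg and Thurston \cite{kt}. The second consists of the Floer homologies. Taubes \cite{taubes} identified $\lambda$, up to normalization, with the Euler characteristic of instanton homology. Ozsv\'ath and Szab\'o \cite{osabs} proved that
\begin{equation}\label{eqcasson}
\lambda(M)=\chi(HF_{\rm red}(M))-\tfrac12 d(M).
\end{equation}

The work of Lescop \cite{les} brings the two families very close. She defines the degree one part $\Theta=6\lambda+p_1/4$ of $Z$ combinatorially, from a Heegaard diagram equipped with a basepoint and a matching. These are the data of a generator of the Heegaard Floer complex, and $p_1$ is the absolute grading of this generator up to normalization \cite{gh}. Relating $Z$, or other finite type invariants, to Heegaard Floer homology is one of the open problems of her book \cite{lesbook}.

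In this article, we determine all the finite type invariants that can be recovered from Heegaard Floer homology or from instanton homology. They are the functions of $\lambda$. In fact, once $\lambda$ is fixed, all the finite type invariants up to a given degree can be prescribed while the Floer homologies stay the same (Theorem~\ref{thmmain}). The same method shows that the Conway polynomial accounts for all the rational Vassiliev invariants contained in knot Floer homology (Theorem~\ref{thmknots}).

Families with constant Floer homology have been found before. Akbulut and Karakurt \cite{ak} proved that the Heegaard Floer homology of the boundary of a Mazur manifold does not depend on the framing of the $2$-handle, up to a change of grading, and they point out the earlier instanton analogue. Hedden and Watson \cite{hw}, and then Wang \cite{wang}, showed that twisting the band of a band sum preserves knot Floer homology. Such twists can change the Jones polynomial \cite{hw}, so it was known that some finite type invariants escape Floer homology. To our knowledge, the finite type invariants that do not escape it had not been determined. Theorem~\ref{thmmain} is similar in form to the result of Ng \cite{ng} on the Vassiliev invariants of ribbon knots.

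We use the mechanism behind these examples: twisted Floer homology vanishes in the presence of a non-separating sphere. See Ni \cite{ni} and Hom and Lidman \cite{hl}. In Section~\ref{secneutral}, we deduce from \cite{hl} that surgeries along certain genus one knots preserve Floer homology together with its grading. Our main task is to show that these surgeries change the finite type invariants in every way that is compatible with $\lambda$. Section~\ref{secreduc} reduces this to three lemmas. The first two are proved in Section~\ref{secconstr}, with claspers whose leaves encircle one of their own edges. The third one is a statement about graphs, and it is proved in Section~\ref{secgraphs}. Section~\ref{secknots} treats knots.

\subsection{Conventions and notations}

The manifold obtained from a $\ZZ$-sphere $M$ by $p/q$-surgery along a knot $C$ is denoted by $M(C;p/q)$. Heegaard Floer homology has coefficients in $\FF=\ZZ/2\ZZ$. Two $\ZZ$-spheres \emph{have the same Floer homologies} if their modules $HF^+$ are isomorphic as absolutely graded $\FF[U]$-modules, and if their instanton homologies are isomorphic as $\ZZ/8\ZZ$-graded groups. Their groups $HF^-$ and $\widehat{HF}$ are then isomorphic too.

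We use the claspers of Habiro \cite{hab}, without boxes. See also \cite{ggp}. A \emph{clasper} is a framed embedded uni-trivalent graph with a framed knot, called a \emph{leaf}, at each univalent vertex. Its trivalent vertices are its \emph{nodes}. A \emph{basic clasper} has one edge and two leaves. A \emph{$Y$-graph} has one node and three leaves, and a \emph{$Y$-link} is a disjoint union of $Y$-graphs. Surgery along a clasper $G$ of $M$ produces a manifold $M_G$. The \emph{$Y_m$-equivalence} is generated by the surgeries along tree claspers with $m$ nodes.

For a $Y$-link $\Lambda$ in a $\ZZ$-sphere $M$, define the \emph{bracket}
$[M;\Lambda]=\sum_{\Lambda'\subseteq\Lambda}(-1)^{|\Lambda\setminus\Lambda'|}M_{\Lambda'}$
in the free abelian group generated by the $\ZZ$-spheres. Then
\begin{equation}\label{eqmobius}
M_\Lambda=\sum_{\Lambda'\subseteq\Lambda}[M;\Lambda'].
\end{equation}
The brackets of $m$-component $Y$-links generate a subgroup $\CF_m$. An invariant with values in an abelian group has \emph{finite type} if it vanishes on some $\CF_m$.

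\subsection{The statements}

\begin{theorem}\label{thmmain}
Let $N$ be a $\ZZ$-sphere and let $n$ be a positive integer. There exists a set $\CS$ of $\ZZ$-spheres with the following properties.
\begin{itemize}
\item All the elements of $\CS$ have the same Floer homologies.
\item They are all homology cobordant to $N$, and their Casson invariant is $\lambda(N)$.
\item Every $\ZZ$-sphere $M$ such that $\lambda(M)=\lambda(N)$ is $Y_n$-equivalent to an element of $\CS$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cormain}
Let $v$ be a finite type invariant of $\ZZ$-spheres with values in an abelian group. The following conditions are equivalent.
\begin{enumerate}[\rm (1)]
\item $v(M)$ is a function of $\lambda(M)$.
\item $v(M)$ is determined by the graded module $HF^+(M)$.
\item $v(M)$ is determined by $HF^+(M)$, the instanton homology of $M$ and the homology cobordism class of $M$, taken together.
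\end{enumerate}
When $v$ is real-valued, they are also equivalent to each of the following conditions.
\begin{enumerate}[\rm (1)]\setcounter{enumi}{3}
\item $v$ is a polynomial in $\lambda$.
\item $v$ is bounded on every set of $\ZZ$-spheres with the same Floer homologies.
\end{enumerate}
\end{corollary}

In particular, if a real finite type invariant is bounded by a function of $\dim\widehat{HF}$, then it is a polynomial in $\lambda$.

\begin{theorem}\label{thmknots}
A rational Vassiliev invariant of knots in $S^3$ is determined by the filtered chain homotopy type of the graded complex $CFK^\infty$ if and only if it is a polynomial in the coefficients of the Conway polynomial.
\end{theorem}

\begin{remark}
The Floer homologies of the elements of $\CS$ depend on $n$ and need not be those of $N$. We make no claim about refinements such as the Chern--Simons filtration of instanton homology, which Daemi, Miller Eismeier and Lidman use to distinguish the framings of a Mazur manifold \cite{dml}.
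\end{remark}

\section{Neutral surgeries}\label{secneutral}

A knot $C$ in a $\ZZ$-sphere $M$ is \emph{neutral} if it bounds a genus one surface and if $M(C;0)$ contains a non-separating sphere. A \emph{neutral surgery} is a $1/k$-surgery along a neutral knot, with $k\in\ZZ$. A neutral knot of $M$ remains neutral in any connected sum $M\sharp N$.

\begin{proposition}\label{propneutral}
Neutral surgeries preserve the Floer homologies, and hence $\lambda$.
\end{proposition}
\bp
The core of the surgery in $M(C;1/k)$ has the same exterior and the same longitude as $C$, so it is neutral. Thus it suffices to compare $M$ and $M(C;1)$.

We use the mapping cone formula of \cite{osint,osrat}, with its maps $v_s,h_s\colon A_s^+\to B^+$, where $H_*(B^+)=HF^+(M)$. Since the genus of $C$ is at most one, $v_s$ is a quasi-isomorphism for $s\geq1$, and $h_s$ is a quasi-isomorphism for $s\leq-1$. The formula therefore reduces to an isomorphism of absolutely graded modules
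$$HF^+(M(C;1))\cong H_*(A_0^+),$$
for which both $v_0$ and $h_0$ have degree zero. Let $\FF((T))$ be the field of Laurent series. Since $M(C;0)$ contains a non-separating sphere, \cite[Proposition~2.4]{hl} asserts that
$$v_{0*}+Th_{0*}\colon H_*(A_0^+)\otimes\FF((T))\longrightarrow HF^+(M)\otimes\FF((T))$$
is an isomorphism. This map has degree zero and commutes with $U$. Each of our graded $\FF[U]$-modules is the sum of a tower and of finitely many cyclic modules. It is determined by the ranks of the maps $U^j$, $j\geq0$, on its homogeneous parts. These ranks do not change under a field extension. So $HF^+(M(C;1))\cong HF^+(M)$.

In Floer's exact triangle \cite{bd}, the map between the instanton homologies of $M(C;1)$ and $M$ has degree zero. The third group is defined from the non-trivial $SO(3)$-bundle over $M(C;0)$. This bundle is non-trivial on the non-separating sphere, so it has no flat connection and the third group vanishes. The assertion on $\lambda$ follows from (\ref{eqcasson}).
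\eop

\begin{lemma}\label{lempoly}
For any knot $C$ in a $\ZZ$-sphere $M$, and for any real finite type invariant $v$, the map $k\mapsto v(M(C;1/k))$ is polynomial.
\end{lemma}
\bp
Take $m$ parallel copies of a Seifert surface of the core in $M(C;1/k)$. The $1$-surgeries along their boundaries are Lagrangian-preserving surgeries in $m$ disjoint handlebodies. Their alternating sum lies in $\CF_m$ by \cite[Proposition~3.1]{al}, and it is the $m$th difference of our sequence of manifolds.
\eop

\section{Reduction of Theorem~\ref{thmmain} to three lemmas}\label{secreduc}

\subsection{Known results on the Goussarov--Habiro filtration}

A \emph{diagram} is a connected trivalent graph with a cyclic order at each vertex. Let $\CA_m$ be the abelian group generated by the diagrams with $m$ vertices, modulo the relations AS and IHX, where diagrams with a one-edge loop are zero. It is finitely generated, and it vanishes for odd $m$.

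A leaf of a clasper is \emph{trivial} if it bounds a disk that induces its framing and whose interior avoids all the claspers under consideration. The \emph{contraction} $\langle\Lambda\rangle$ of a $Y$-link $\Lambda$ is a sum over the partitions of its leaves into pairs, where the two leaves of a pair belong to distinct components. A partition contributes the trivalent graph obtained by gluing the tripods along the pairs, multiplied by the product of the linking numbers of the pairs. Orientations are as in \cite{al}.

\begin{theorem}[Goussarov \cite{gou}, Habiro {\cite[Section~8.4]{hab}}]\label{thmhab}
Two $\ZZ$-spheres $M$ and $M'$ are $Y_m$-equivalent if and only if $M-M'\in\CF_m$. This always holds for $m=1$. For $m=3$, it holds if and only if $\lambda(M)=\lambda(M')$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.13]{ggp}, \cite[Theorem~3.5]{al}}]\label{thmal}
Clasper surgery defines a homomorphism $\Psi$ from the group of trivalent graphs with $m$ vertices, modulo AS and IHX, to $\CF_m/\CF_{m+1}$. Let $\Lambda$ be an $m$-component $Y$-link in a $\ZZ$-sphere $M$. Assume that each component has a leaf that becomes trivial when the other components are forgotten. Then the class of $[M;\Lambda]$ in $\CF_m/\CF_{m+1}$ is $\Psi(\langle\Lambda\rangle)$.
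\end{theorem}

The general formula of Auclair and Lescop has additional terms, which involve the variation of the Rokhlin invariant under surgery along a single component. They vanish under our assumption. All the $Y$-links to which we apply the theorem satisfy this assumption.

\begin{corollary}\label{corconn}
If $M-M'\in\CF_m$ with $m\geq2$, then the class of $M-M'$ belongs to $\Psi(\CA_m)$.
\end{corollary}
\bp
By Theorem~\ref{thmhab}, we may assume that $M=M'_G$ for a tree clasper $G$ with $m$ nodes. Break its inner edges into Hopf pairs of leaves to get a $Y$-link $\Lambda$. Every non-empty proper sublink has a trivial leaf, so $M-M'=[M';\Lambda]$. Each Hopf pair is a pair of every partition that contributes to $\langle\Lambda\rangle$. So all the graphs of $\langle\Lambda\rangle$ are connected.
\eop

\subsection{Neutral sequences and their slopes}

A \emph{neutral sequence of slope $x\in\CA_m$} is a sequence $(M_k)_{k\in\ZZ}$ of $\ZZ$-spheres such that, for every $k$,
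\begin{itemize}
\item $M_k$ bounds a smooth contractible $4$-manifold,
\item $M_{k+1}$ is obtained from $M_k$ by a neutral surgery,
\item $M_{k+1}-M_k$ belongs to $\CF_m$, and its class is $\Psi(x)$.
\end{itemize}
Reversing a sequence changes its slope to the opposite one.

A \emph{cycle} in a graph is an embedded circle. When the rest of a diagram is understood, $(u_1u_2\dots u_p)$ denotes the diagram in which the half-edges $u_1,\dots,u_p$ are attached to a cycle in this order, from the same side. The half-edge obtained by joining $u$ and $u'$ at a new vertex is denoted by $[u,u']$. The IHX relation reads
\begin{equation}\label{eqihx}
(\dots u\,u'\dots)-(\dots u'\,u\dots)=(\dots[u,u']\dots).
\end{equation}

A \emph{bubble} is a cycle with two vertices. By (\ref{eqihx}), inserting a bubble in an edge gives twice the diagram in which an endpoint of this edge is replaced with a triangle. Hence a bubble can be moved from any edge to any other one. In particular, $\CA_4$ is generated by the tetrahedron, and the theta graph with a bubble inserted is twice the tetrahedron.

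A \emph{pattern} is a connected vertex-oriented uni-trivalent graph $G$ with at least one trivalent vertex, whose legs are labeled $y,z_1,\dots,z_r$, together with an oriented edge $\varepsilon$ that is not the edge of $y$. Cut $\varepsilon$ into an initial half-edge $b$ and a terminal half-edge $a$, and set
$$\Delta(G)=(y\,a\,b\,z_1\dots z_r)-(a\,b\,y\,z_1\dots z_r).$$

Theorem~\ref{thmmain} will follow from the next three lemmas.

\begin{lemma}\label{lembubble}
Every diagram with a bubble and at least four vertices is the slope of a neutral sequence. So is the tetrahedron.
\end{lemma}

\begin{lemma}\label{lempattern}
For every pattern $G$, there is a neutral sequence whose slope is the sum of $\Delta(G)$ and of an integral combination of diagrams with a bubble.
\end{lemma}

\begin{lemma}\label{lemgen}
For $m\geq6$, the group $\CA_m$ is generated by the diagrams with a bubble and by the elements $\Delta(G)$.
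\end{lemma}

\subsection{Proofs of Theorem~\ref{thmmain} and of its corollary}

\noindent{\sc Proof of Theorem~\ref{thmmain}:}
We may assume $n\geq3$. The three lemmas provide finitely many neutral sequences $(M^i_k)_{k\in\ZZ}$, $1\leq i\leq p$, whose slopes generate every $\CA_m$ with $3\leq m<n$. For $\mathbf k=(k_1,\dots,k_p)\in\ZZ^p$, set
$$N(\mathbf k)=N\;\sharp\;\left(M^1_{k_1}\sharp(-M^1_0)\right)\;\sharp\dots\sharp\;\left(M^p_{k_p}\sharp(-M^p_0)\right).$$
Let $\CS$ be the set of these manifolds. They are related by neutral surgeries, so the first two properties follow from Proposition~\ref{propneutral} and from the definition of neutral sequences.

Assume $\lambda(M)=\lambda(N)$. Then $M-N(\mathbf 0)\in\CF_3$ by Theorem~\ref{thmhab}. Suppose that $M-N(\mathbf k)\in\CF_m$ for some $\mathbf k$ and some $m$ with $3\leq m<n$. By Corollary~\ref{corconn}, the class of this difference is $\Psi(x)$ for some $x\in\CA_m$. Write $x$ as an integral combination of those of our slopes that lie in $\CA_m$. Add the coefficients to the corresponding $k_i$ to get $\mathbf k'$.

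Connected sum with a fixed $\ZZ$-sphere induces the identity on $\CF_m/\CF_{m+1}$, because every $\ZZ$-sphere is congruent to $S^3$ modulo $\CF_1$. So $N(\mathbf k')-N(\mathbf k)$ also has class $\Psi(x)$, and $M-N(\mathbf k')\in\CF_{m+1}$. By induction we reach $\CF_n$, and Theorem~\ref{thmhab} concludes the proof.
\eop

\noindent{\sc Proof of Corollary~\ref{cormain}:}
Formula~(\ref{eqcasson}) shows that (1) implies (2). Obviously (2) implies (3), and (3) implies (1) by Theorem~\ref{thmmain}.

Let $v$ be real-valued. Then (1) implies (4), by Lemma~\ref{lempoly} applied to the trefoil, whose $1/k$-surgery has Casson invariant $k$. It is clear that (4) implies (5). Under (5), the polynomial of Lemma~\ref{lempoly} is bounded when $C$ is neutral, so $v$ is invariant under neutral surgeries. Therefore $v$ is constant on each set $\CS$ constructed above, and (1) holds.
\eop

\section{Construction of neutral sequences}\label{secconstr}

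\subsection{Preliminaries on claspers}\label{subprelim}

We use four standard moves. The first three can be found in \cite[Section~2]{hab} and \cite{ggp}. Each move is supported in a neighborhood of the objects that it mentions.
\begin{enumerate}
\item[(M1)] An edge can be broken by inserting a Hopf pair of small leaves. More generally, let a leaf of a basic clasper be a small meridian of a leaf or of a knot $\ell$. Then the basic clasper can be erased, provided that $\ell$ is replaced with its band sum with the other leaf along the edge.
\item[(M2)] A connected clasper with a trivial leaf can be erased. In particular, the bracket of a $Y$-link with a trivial leaf is zero.
\item[(M3)] Let a leaf of a basic clasper bound a genus one surface that induces its framing and whose interior avoids the claspers. Let $\alpha$ and $\beta$ be simple curves of this surface that meet once. Then the basic clasper can be replaced with a $Y$-graph. Its leaves are the other leaf, and the curves $\alpha$ and $\beta$ pushed to opposite sides of the surface, with the surface framing.
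\item[(M4)] Let $Q$ be an embedded pair of pants with boundary curves $c_1,c_2,c_3$, framed by $Q$, and let $\eta=\pm1$. The $\eta$-surgery along $c_3$ is equivalent to the $\eta$-surgeries along $c_1$ and $c_2$, together with the surgery along a basic clasper. The leaves of this clasper are parallel to $c_1$ and $c_2$, and its edge runs along an arc of $Q$.
\end{enumerate}
To see (M4), view $Q\times[0,1]$ as the exterior of two parallel strands. A full twist of both strands is a clasp between them composed with a full twist of each strand.

Apply (M4) to an annulus minus a disk, where $c_3$ bounds the disk, and with the sign $-\eta$. We get the following move.
\begin{enumerate}
\item[(M5)] The two $\eta$-surgeries along the boundary curves of an annulus are equivalent to the surgery along a basic clasper whose leaves are these curves and whose edge crosses the annulus.
\end{enumerate}

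We will embed a pattern $G$ as a clasper in $S^3$, so that a part of $\varepsilon$ is the upward axis of a large solid cylinder with heights in $[0,1]$. This cylinder contains only the pieces that we describe, and the rest of the embedding is arbitrary. A \emph{ring} is a zero-framed horizontal circle centered on the axis. Let $B$ be the part of the cylinder where the radius is at most $1$.

Break $\varepsilon$ inside $B$ by (M1). The two new leaves are then separated by a family of parallel unknotted genus one surfaces $P_s\subset B$, where $\partial P_s$ is the ring of radius $1$ and height $s$. The surface $P_s$ carries two curves $\alpha_s$ and $\beta_s$ that meet once. The curve $\alpha_s$ bounds a disk below $P_s$, and $\beta_s$ bounds a disk above $P_s$. The lower half of $\varepsilon$ ends with the leaf $\beta_0$, and the upper half ends with the leaf $\alpha_1$. For $s<t$, we have
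\begin{equation}\label{eqlk}
lk(\beta_s,\alpha_t)=1,\qquad lk(\alpha_s,\beta_t)=lk(\alpha_s,\alpha_t)=lk(\beta_s,\beta_t)=0.
\end{equation}

A larger ring of height $s$ bounds the union of $P_s$ and a horizontal annulus. Assume that this ring is a leaf of a basic clasper, and that the interior of the annulus meets no clasper. Then (M3) turns the basic clasper into a $Y$-graph, with a leaf $\alpha_s$ pushed slightly down and a leaf $\beta_s$ pushed slightly up. We call it a \emph{ring component} of height $s$. Rings of distinct heights can be treated simultaneously.

\begin{lemma}\label{lemring}
Let $\Lambda$ be a $Y$-link whose leaves in $B$ are $\beta_0$, $\alpha_1$ and the leaves $\alpha_s,\beta_s$ of ring components of distinct heights.
\begin{itemize}
\item If a sublink contains a ring component and has no trivial leaf, then it contains both $\beta_0$ and $\alpha_1$.
\item There is only one way of pairing the leaves in $B$ that can contribute to $\langle\Lambda\rangle$. It has weight $\pm1$. It restores the edge $\varepsilon$, with the vertices of the ring components inserted in the order of their heights.
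\end{itemize}
\end{lemma}
\bp
If $\beta_0$ is missing from a sublink, then the lowest leaf $\alpha_s$ is trivial. If $\alpha_1$ is missing, then the highest leaf $\beta_s$ is trivial. By (\ref{eqlk}), each leaf $\alpha$ must be paired with a lower leaf $\beta$. Starting from the bottom, we see that it is paired with the one just below it.
\eop

In both constructions below, $C$ will be an unknot of $S^3$ disjoint from the clasper $G$, with the following two properties.
\begin{itemize}
\item $C$ bounds a genus one surface disjoint from the clasper, possibly after breaking $\varepsilon$.
\item The leaf $y$ is a zero-framed longitude of $C$. It is joined to $C$ by an annulus whose interior avoids the clasper.
\end{itemize}
Then $y$ is a trivial leaf in $S^3(C;0)=S^1\times S^2$, so $S^3_G(C;0)=S^1\times S^2$ by (M2). Thus $C$ is neutral in $S^3_G$. Set
$$M_k=S^3_G(C;1/k).$$
Each $\ZZ$-sphere $M_k$ is obtained from $S^1\times S^2$ by integral surgery along a knot. So it bounds the union of $S^1\times B^3$ and a $2$-handle, which is contractible. It only remains to compute slopes.

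\subsection{Proof of Lemma~\ref{lembubble}}\label{subbubble}

Let $\Gamma$ be a diagram with $m\geq4$ vertices, obtained by inserting a bubble in a diagram $\Gamma_0$. If $\Gamma_0$ has a one-edge loop, then moving the bubble off this loop shows that $\Gamma=0$. Otherwise, choose a vertex on a cycle of $\Gamma_0$. Detach one of the two half-edges of the cycle from this vertex, call it $y$, and merge the other two half-edges at this vertex into an edge $\varepsilon$. We get a pattern $G$ with $r=0$. Embed it so that the leaf $y$ is a ring, and let $C$ be a higher ring. The two required properties of $C$ hold.

The $1/(2j)$-surgery along $C$ consists of $2|j|$ surgeries with coefficient $\pm1$ along parallel rings. By (M5), it is the surgery along $|j|$ basic claspers, each of which joins two consecutive rings. We obtain $M_{2j+2}$ from this description of $M_{2j}$ by adding one more such basic clasper, with $\eta=1$. Break all the edges by (M1), and turn all the rings into ring components. Then $G$ gives rise to $m-2$ components of a $Y$-link, and each basic clasper gives rise to two components.

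By (\ref{eqmobius}), $M_{2j+2}-M_{2j}$ is the sum of the brackets of the sublinks that contain at least one of the two new components. Consider such a sublink without trivial leaf. It contains $\beta_0$ and $\alpha_1$ by Lemma~\ref{lemring}. For each of the other Hopf pairs, it contains both leaves or none. Hence it contains both new components and, since $G$ is connected, all the components that come from $G$. So it has at least $m$ components, and exactly one such sublink has $m$ components. By Lemma~\ref{lemring}, the contraction of this sublink is obtained from $G$ by attaching $y$ to $\varepsilon$ and by inserting a bubble. It is $\pm\Gamma$, with a sign that does not depend on $j$. By Theorem~\ref{thmal}, $(M_{2j})_{j\in\ZZ}$ has slope $\pm\Gamma$.

Now let $\Gamma_0$ be the theta graph, so that $\Gamma=2X$ for the tetrahedron $X$. All the $M_k$ have the same Casson invariant. Theorem~\ref{thmhab} and Corollary~\ref{corconn} show that $M_k-M_0$ lies in $\CF_4$, with class $c_k\Psi(X)$ for some integer $c_k$. The tetrahedron is non-zero in $\CA_4\otimes\QQ$. So by \cite{le}, there is a rational invariant that vanishes on $\CF_5$ and not on $\Psi(X)$. Lemma~\ref{lempoly} then shows that $c_k$ is a polynomial in $k$. Since $c_{2j}=\pm2j$ with a fixed sign, we get $c_k=\pm k$. Thus $(M_k)_{k\in\ZZ}$ has slope $\pm X$.
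\eop

\subsection{Proof of Lemma~\ref{lempattern}}\label{subpattern}

Let $m$ be the number of vertices of the diagrams of $\Delta(G)$, so that $G$ has $m-r-3$ trivalent vertices.

\medskip\noindent\emph{The knot $C$.}
Let $V$ be the solid torus made of the points with radius in $[2,3]$ and height in $[\frac14,\frac34]$. Its boundary is the union of four annuli, which we call the inner, outer, top and bottom faces. Let the leaves $z_1,\dots,z_r$ be rings of increasing heights inside $V$. Their edges leave $V$ horizontally through a disk $D$ of the outer face. Set
$$C=\partial D,\qquad \Sigma=\partial V\setminus\mathring D.$$
Let $V'$ be a slightly larger concentric solid torus, and let the leaf $y$ be the radial push-off of $C$ to $\partial V'$. Its edge leaves $V'$ outwards. The genus one surface $\Sigma$ avoids the clasper, and the two required properties of $C$ hold.

\medskip\noindent\emph{A description of $M_k$ by a $Y$-link.}
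Apply (M4) to the pair of pants obtained from $\Sigma$ by removing the inner face. Slide the two resulting surgery curves along the inner face until they are close to each other and lower than the $z_i$, and apply (M5). This replaces the $\eta$-surgery along $C$ with two basic claspers near $\Sigma$, whose leaves are rings:
\begin{itemize}
\item a \emph{long clasper}, whose leaves are the two boundary circles of the inner face, and whose edge runs over the bottom, outer and top faces,
\item a \emph{short clasper}, whose leaves are two close rings of the inner face, joined by a vertical edge.
\end{itemize}
The $1/k$-surgery is described by $|k|$ such pairs on parallel copies of $\Sigma$ inside $V'$. We place the short claspers in disjoint intervals of heights that contain no other ring. We obtain $M_{k+1}$ from this description of $M_k$ by adding one \emph{new} pair, with $\eta=1$.

In $\partial V'$, away from the edges of the $z_i$, the leaf $y$ is isotopic to the band sum of the two boundary circles of the inner face, along an arc that runs over the three other faces. By (M1), we can replace $y$ with a small zero-framed unknotted leaf $y_0$ and two basic claspers. Each of them joins a meridian of $y_0$ to one of these two rings. These rings are the lowest and the highest of all our rings.

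Break once every edge of $G$ except the edge of $y$, and break the edges of the long and short claspers. Each resulting basic clasper has exactly one ring among its leaves. The rings have distinct heights, and the horizontal annuli that join them to $B$ meet no clasper. So all these basic claspers can be turned into ring components. We get a $Y$-link that consists of
\begin{itemize}
\item $m-3$ components that come from the nodes of $G$ and from the $z_i$,
\item the lowest and highest ring components $Y_-$ and $Y_+$, each of which has a meridian of $y_0$ as its third leaf,
\item two ring components for each long or short clasper, linked by a Hopf pair.
\end{itemize}

\medskip\noindent\emph{The sublinks that contribute.}
By (\ref{eqmobius}), $M_{k+1}-M_k$ is the sum of the brackets of the sublinks that contain a component of a new clasper. Consider such a sublink without trivial leaf. It contains both components of this new clasper. It contains $\beta_0$ and $\alpha_1$ by Lemma~\ref{lemring}. Since $G$ is connected, the Hopf pairs then force it to contain the first $m-3$ components. Finally, it contains $Y_-$ or $Y_+$, since $y_0$ would be trivial otherwise.

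Therefore $M_{k+1}-M_k\in\CF_m$, and its class is the sum of the classes of four brackets. They correspond to the choice of the new long or short clasper, and to the choice of $Y_-$ or $Y_+$. They do not depend on $k$.

\medskip\noindent\emph{The four contractions.}
By Lemma~\ref{lemring}, each contraction is a single diagram, up to sign. The two diagrams that involve the short clasper contain a bubble.

In the other two diagrams, the $z_i$ are attached to $\varepsilon$ in their order, and an additional edge joins a point of $\varepsilon$ below them to a point of $\varepsilon$ above them. This produces the cycle $(a\,b\,z_1\dots z_r)$. The leg $y$ is attached to $\varepsilon$ below this cycle for $Y_-$, and above it for $Y_+$. The band sum $y$ runs along its two rings in opposite directions. Reversing a ring reverses the orientation of $P_s$, and hence the orientation of the vertex that it creates. So, when $y$ is drawn on the same side of $\varepsilon$ in both diagrams, they come with opposite signs. As $\varepsilon$ points towards the cycle along $b$ and away from it along $a$, their signed sum is
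$$\pm\Big(([y,a]\,b\,z_1\dots z_r)+(a\,[y,b]\,z_1\dots z_r)\Big).$$
This is $\pm\Delta(G)$ by (\ref{eqihx}). Theorem~\ref{thmal} concludes the proof.
\eop

\section{Generators of the groups of diagrams}\label{secgraphs}

In this section, we prove Lemma~\ref{lemgen} together with a variant that will be used for knots.

A \emph{hairy diagram} is a connected vertex-oriented uni-trivalent graph with at least one leg. Its legs are unlabeled, and they are called \emph{hairs}. Let $\CB_m$ be the rational vector space generated by the hairy diagrams with $m$ trivalent vertices and with first Betti number at least $2$, modulo AS and IHX. A diagram in which two hairs meet at a vertex is zero. A \emph{hairy pattern} is defined like a pattern, with two differences: the graph $G$ has at least one hair in addition to its labeled legs, and some of the letters $z_i$ may stand for additional hairs instead of legs of $G$. The formula for $\Delta(G)$ still makes sense.

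\begin{lemma}\label{lemgenhair}
The space $\CB_m$ is generated by its diagrams with a bubble and by the elements $\Delta(G)$ associated with hairy patterns.
\end{lemma}

Let $\CR$ denote the subgroup of $\CA_m$, or the subspace of $\CB_m$, generated by the elements listed in Lemma~\ref{lemgen} or in Lemma~\ref{lemgenhair}. The next two lemmas apply to both cases.

\begin{lemma}\label{lemcycle}
Let $\Gamma$ be a non-zero diagram, and let $X$ be a non-empty connected subset of $\Gamma$ that is disjoint from some cycle. Then there is a cycle $Z$ disjoint from $X$ such that every component of $\Gamma\setminus Z$, except the component $H$ that contains $X$, is a hair.
\end{lemma}
\bp
Choose $Z$ so that $H$ is maximal, and let $u$ be a vertex of $Z$ where $H$ is attached. Let $H'$ be another component that is not a hair. It is not a tree attached to $Z$ at a single vertex, for two hairs would meet otherwise. So $H'\cup(Z\setminus\{u\})$ contains a cycle. This cycle avoids $H\cup\{u\}$, which contradicts maximality.
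\eop

\begin{lemma}\label{lemtwo}
Every diagram with two disjoint cycles belongs to $\CR$.
\end{lemma}
\bp
Let $X$ be one of the two cycles. In the hairy case, take the one that is closer to a chosen hair, and add this hair and a shortest path to it. Lemma~\ref{lemcycle} provides a cycle $Z$ such that $H$ contains a cycle $Z'$, and a hair in the hairy case.

Take a shortest path from $Z$ to $Z'$. If it has more than one edge, apply (\ref{eqihx}) to its last edge, so that the last interior vertex is absorbed in $Z'$. In both resulting diagrams, $Z$ is unchanged, $H$ is still connected with the same hairs, and the path is shorter. So we may assume that an edge joins $Z$ to a vertex $q$ of $Z'$. We may also assume that $Z'$ has at least three vertices, since the diagram is zero or has a bubble otherwise.

Let $q'$ be a neighbor of $q$ on $Z'$. Let $y$ be the other edge of $Z'$ at $q$, let $a$ be the other edge of $Z'$ at $q'$, and let $b$ be the third edge at $q'$. With respect to $Z$, our diagram reads
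$$\pm([y,[a,b]]\,z_1\dots z_r).$$
Remove from $H$ the vertices $q$ and $q'$, the edge between them and the edge from $q$ to $Z$. Merge $a$ and $b$ into an edge $\varepsilon$. The rest of $Z'$ joins $y$ to $a$ through at least one trivalent vertex. Hence the resulting graph is connected, and $\varepsilon$ is not the edge of $y$. The two orientations of $\varepsilon$ define two patterns $G$ and $G'$, which are hairy in the hairy case. Reversing $\varepsilon$ exchanges $a$ and $b$. So (\ref{eqihx}) gives
$$\Delta(G)-\Delta(G')=([y,[a,b]]\,z_1\dots z_r).$$
\eop

Now let $Z$ and $H$ be as in Lemma~\ref{lemcycle}. By Lemma~\ref{lemtwo}, we are left with the case where $H$ is a tree. Let $u_1,\dots,u_p$ be its half-edges that are attached to $Z$. When two of them are consecutive on $Z$, the diagram $(\dots[u_i,u_j]\dots)$ has two disjoint cycles. Thus \emph{consecutive half-edges $u_i$ and $u_j$ can be exchanged modulo $\CR$.}

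\medskip\noindent{\sc Proof of Lemma~\ref{lemgen}:}
Apply the above with any point $X$ outside some cycle. We have $m=2p-2\geq6$, so $p\geq4$. The tree $H$ then has two distinct vertices that are each adjacent to two of the $u_i$. Reorder the $u_i$ so that both pairs become consecutive. The new diagram has two disjoint triangles, so it belongs to $\CR$.
\eop

\noindent{\sc Proof of Lemma~\ref{lemgenhair}:}
Since the first Betti number is at least $2$, a hair and its trivalent endpoint avoid some cycle. Take them as $X$. Then $H$ is a tree with at least one hair, and $p\geq2$. Write $h$ for a hair, and set $u^{(0)}=u$ and $u^{(i+1)}=[u^{(i)},h]$.

By (\ref{eqihx}), we can gather the hairs of $Z$ at one place, at the cost of terms with more hairs on $H$. By IHX, we can also move one hair of $H$ to the half-edges $u_i$. After reordering the $u_i$, it suffices to prove that
\begin{equation}\label{eqgoal}
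(h^{j-1}\,u_1^{(1)}\,u_2\dots u_p)\in\CR
\end{equation}
for all $j\geq1$ and for all trees with half-edges $u_1,\dots,u_p$, with or without hairs. Modulo $\CR$, we have
$$(u_1\,h^j\,u_2\dots u_p)=(h^j\,u_2\dots u_p\,u_1)\equiv(h^j\,u_1\,u_2\dots u_p).$$
Expanding the left-hand side with (\ref{eqihx}), we get
$$\sum_{i=1}^j\binom ji\,(h^{j-i}\,u_1^{(i)}\,u_2\dots u_p)\in\CR.$$
The terms with $i\geq2$ have the form (\ref{eqgoal}), for a smaller $j$ and for a tree with more hairs. So (\ref{eqgoal}) follows by induction on $j$.
\eop

The proof of Theorem~\ref{thmmain} is now complete.

\section{The case of knots}\label{secknots}

\subsection{Known results on the Kontsevich integral}

Let $Z(K)$ be the Kontsevich integral of a zero-framed long knot $K$, normalized to be multiplicative under connected sum. Its logarithm $\zeta(K)$ is additive. It is also the image of $Z(K)$ under the linear projection onto the primitive elements that kills $1$ and the products. The symmetrization isomorphism identifies $\zeta(K)$ with a series of hairy diagrams \cite{bn}. We use the following facts.
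\begin{enumerate}
\item[(K1)] The rational Vassiliev invariants are the polynomials in the coordinates of $\zeta$. The coordinates along diagrams with at least one trivalent vertex are linearly independent \cite{bn}.
\item[(K2)] The part of $\zeta(K)$ with first Betti number at most $1$ is a series of wheels. Its coefficients are fixed non-zero multiples of the Taylor coefficients of $\log\Delta_K(e^x)$, where $\Delta_K$ is the symmetrized Alexander polynomial \cite{bg,ksa}.
\item[(K3)] The invariant $Z$ extends to knots in $\ZZ$-spheres. Its alternating sum over $m$ disjoint Lagrangian-preserving surgeries in the knot exterior only involves diagrams with at least $m$ trivalent vertices. For a $Y$-link, the part with $m$ trivalent vertices is the contraction, up to sign, where a leaf may now also remain unpaired. It then becomes a hair, weighted by its linking number with the knot. This is the splitting formula of Massuyeau \cite[Section~3]{mas}.
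\end{enumerate}
The projection onto the primitive elements respects the filtration by the number of trivalent vertices. So (K3) also holds for $\zeta$, with the connected part of the contraction.

\subsection{Neutral surgeries and knot Floer homology}

Say that a knot $C$ in the exterior of a knot $K\subset S^3$ is \emph{neutral for $K$} if $C$ is unknotted, if it bounds a genus one surface disjoint from $K$, and if $S^3(C;0)$ contains a non-separating sphere disjoint from $K$. Let $K_k$ be the image of $K$ in $S^3(C;1/k)=S^3$.

\begin{lemma}\label{lemfinite}
If $C$ is neutral for $K$, then the complexes $CFK^\infty(K_k)$ fall into finitely many filtered chain homotopy types.
\end{lemma}
\bp
Since $lk(K,C)=0$, the knot $K$ has a Seifert surface disjoint from $C$. So the genera of the $K_k$ are bounded, and the surgeries preserve the longitude of $K$.

Let $D_k$ be the positive untwisted Whitehead double of $K_k$. The $\ZZ$-sphere $S^3(D_k;1)$ is the union of the exterior of $K_k$ and of a fixed manifold. These $\ZZ$-spheres are therefore related by neutral surgeries, and $HF^+(S^3(D_k;1))$ does not depend on $k$. As $D_k$ has genus at most one, $\widehat{HFK}(D_k,1)$ is, up to a fixed shift, the kernel of the degree zero surjection
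$$v_{0*}\colon HF^+(S^3(D_k;1))\longrightarrow HF^+(S^3).$$
Thus the graded dimension of $\widehat{HFK}(D_k,1)$ does not depend on $k$.

Let $F_i(K_k)$ be the filtration of $\widehat{CF}(S^3)$ induced by $K_k$, and let $g$ be the genus of $K_k$. According to Hedden \cite[Theorem~1.2]{hed}, the graded dimensions of
$$\widehat{HFK}_*(D_k,1)\qquad\mbox{and}\qquad\bigoplus_{i=-g}^gH_{*-1}(F_i(K_k))^2$$
differ only in degrees $0$ and $1$, by amounts that are bounded in terms of $g$. Hence the groups $H_*(F_i(K_k))$ have bounded dimensions and bounded degrees. So do the groups $\widehat{HFK}(K_k,i)=H_*(F_i/F_{i-1})$. A reduced model of $CFK^\infty(K_k)$ is freely generated by $\widehat{HFK}(K_k)$ over $\FF[U,U^{-1}]$, and a given finite graded basis only supports finitely many differentials.
\eop

\subsection{Proof of Theorem~\ref{thmknots}}

The complex $CFK^\infty$ determines the Conway polynomial \cite{osknots}. Let us prove the converse.

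Fix $n$, and truncate $\zeta$ by keeping the diagrams with at most $n$ trivalent vertices. It takes its values in a finite-dimensional space $\CP$, which is the direct sum of a space of wheels and of $\CB=\bigoplus_{m\leq n}\CB_m$. Let $W\subseteq\CP$ be spanned by the differences $\zeta(K')-\zeta(K)$ for the pairs of knots with the same $CFK^\infty$. By (K2), we have $W\subseteq\CB$.

\begin{lemma}\label{lemW}
$W=\CB$.
\end{lemma}
\bp
Let $C$ be neutral for $K$. Then $\zeta(K_k)$ is a polynomial in $k$, by (K3) and by the proof of Lemma~\ref{lempoly}. By Lemma~\ref{lemfinite}, its image in $\CP/W$ takes finitely many values. So this image is constant, and $\zeta(K_k)-\zeta(K_0)\in W$.

Perform the constructions of Subsections~\ref{subbubble} and~\ref{subpattern} for a diagram of $\CB_m$ with a bubble, or for a hairy pattern. Work in the exterior of an unknot $O$, and let the leaves of the hairs be small meridians of $O$. When a letter $z_i$ stands for a hair, use an \emph{extra} basic clasper whose leaves are the ring $z_i$ and a meridian of $O$.

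If $O$ is forgotten, then all these claspers can be erased by (M2), because $G$ has a hair. So the surgery turns $O$ into a knot $K$ of $S^3$, and $C$ remains unknotted. After the $0$-surgery along $C$, the clasper $G$ can be erased in the exterior of $O$, because $y$ is trivial. The rings of the extra claspers then become trivial, and these claspers can be erased too. Thus $C$ is neutral for $K$. This remains true if some of the extra claspers are omitted.

The computations of Subsections~\ref{subbubble} and~\ref{subpattern} now apply, with (K3) instead of Theorem~\ref{thmal}, and with three adjustments.
\begin{itemize}
\item The edges of the hairs of $G$ are not broken, unless $\varepsilon$ is such an edge.
\item If $\varepsilon$ ends at a hair, then breaking it creates a basic clasper, which we absorb in $O$ by (M1). Then $O$ runs along $\beta_0$ or $\alpha_1$ and takes the place of this leaf. By (\ref{eqlk}), the pairing in $B$ is still unique, and the leaf of $B$ that remains unpaired gives the hair.
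\item The ring components of the extra claspers do not have to belong to the contributing sublinks. We therefore take the alternating sum of $\zeta(K_1)-\zeta(K_0)$ over all the sets of omitted extra claspers. By (\ref{eqmobius}), this keeps exactly the sublinks that contain all these components.
\end{itemize}
We get elements of $W$ whose terms with fewer than $m$ trivalent vertices vanish. Their terms with $m$ trivalent vertices are, up to sign, any prescribed diagram of $\CB_m$ with a bubble, or any prescribed $\Delta(G)$ modulo such diagrams. These terms span $\CB_m$ by Lemma~\ref{lemgenhair}. A decreasing induction on $m$ shows that $\CB_m\subseteq W$ for all $m\leq n$.
\eop

Let $v$ be a rational Vassiliev invariant that is determined by $CFK^\infty$. By (K1), for $n$ large enough, $v=\Phi\circ\zeta$ for a polynomial $\Phi$ on $\CP$. Let $K$ and $K'$ have the same $CFK^\infty$. Set $w=\zeta(K')-\zeta(K)$, and choose $p>\deg\Phi$.

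For a knot $J$ and for $0\leq i\leq p$, consider the connected sum of $J$, of $i$ copies of $K'$ and of $p-i$ copies of $K$. By the K\"unneth formula \cite{osknots}, its complex does not depend on $i$. So the polynomial $t\mapsto\Phi(\zeta(J)+p\zeta(K)+tw)$ is constant, and the derivative $\partial_w\Phi$ vanishes at $\zeta(J)+p\zeta(K)$. The $\zeta(J)$ form an additive monoid that spans $\CP$ by (K1), so they are Zariski dense. Hence $\partial_w\Phi=0$.

By Lemma~\ref{lemW}, $\Phi$ only depends on the wheel coordinates. By (K2), $v$ is a polynomial in the coefficients of the Conway polynomial.
\eop

\begin{thebibliography}{LMO98}

\bibitem[AK14]{ak} {\sc S.~Akbulut and \c C.~Karakurt} -- Heegaard Floer homology of some Mazur type manifolds, \emph{Proc. Amer. Math. Soc.} {\bf 142} (2014); arXiv:1204.3862.

\bibitem[AL05]{al} {\sc E.~Auclair and C.~Lescop} -- Clover calculus for homology $3$-spheres via basic algebraic topology, \emph{Algebr. Geom. Topol.} {\bf 5} (2005), p.~71--106.

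\bibitem[BN95]{bn} {\sc D.~Bar-Natan} -- On the Vassiliev knot invariants, \emph{Topology} {\bf 34} (1995), p.~423--472.

\bibitem[BG96]{bg} {\sc D.~Bar-Natan and S.~Garoufalidis} -- On the Melvin--Morton--Rozansky conjecture, \emph{Invent. Math.} {\bf 125} (1996), p.~103--133.

\bibitem[BD95]{bd} {\sc P.~Braam and S.~Donaldson} -- Floer's work on instanton homology, knots and surgery, in \emph{The Floer memorial volume}, Progr. Math., vol.~133, Birkh\"auser, 1995, p.~195--256.

\bibitem[DML24]{dml} {\sc A.~Daemi, M.~Miller Eismeier and T.~Lidman} -- Filtered instanton homology and cosmetic surgery, arXiv:2410.21248.

\bibitem[GGP01]{ggp} {\sc S.~Garoufalidis, M.~Goussarov and M.~Polyak} -- Calculus of clovers and finite type invariants of $3$-manifolds, \emph{Geom. Topol.} {\bf 5} (2001), p.~75--108.

\bibitem[Gou99]{gou} {\sc M.~Goussarov} -- Finite type invariants and $n$-equivalence of $3$-manifolds, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 329} (1999), p.~517--522.

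\bibitem[GH11]{gh} {\sc V.~Gripp and Y.~Huang} -- An absolute grading on Heegaard Floer homology by homotopy classes of oriented $2$-plane fields, arXiv:1112.0290.

\bibitem[Hab00]{hab} {\sc K.~Habiro} -- Claspers and finite type invariants of links, \emph{Geom. Topol.} {\bf 4} (2000), p.~1--83.

\bibitem[Hed07]{hed} {\sc M.~Hedden} -- Knot Floer homology of Whitehead doubles, \emph{Geom. Topol.} {\bf 11} (2007), p.~2277--2338.

\bibitem[HW18]{hw} {\sc M.~Hedden and L.~Watson} -- On the geography and botany of knot Floer homology, \emph{Selecta Math.} {\bf 24} (2018); arXiv:1404.6913.

\bibitem[HL20]{hl} {\sc J.~Hom and T.~Lidman} -- Dehn surgery and non-separating two-spheres, arXiv:2006.11249.

\bibitem[KSA97]{ksa} {\sc A.~Kricker, B.~Spence and I.~Aitchison} -- Cabling the Vassiliev invariants, \emph{J. Knot Theory Ramifications} {\bf 6} (1997), p.~327--358.

\bibitem[KT99]{kt} {\sc G.~Kuperberg and D.~Thurston} -- Perturbative $3$-manifold invariants by cut-and-paste topology, math.GT/9912167.

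\bibitem[Le97]{le} {\sc T.~T.~Q.~Le} -- An invariant of integral homology $3$-spheres which is universal for all finite type invariants, in \emph{Solitons, geometry, and topology: on the crossroad}, Amer. Math. Soc. Transl. Ser.~2, vol.~179, 1997, p.~75--100.

\bibitem[LMO98]{lmo} {\sc T.~T.~Q.~Le, J.~Murakami and T.~Ohtsuki} -- On a universal perturbative invariant of $3$-manifolds, \emph{Topology} {\bf 37} (1998), p.~539--574.

\bibitem[Les14]{les} {\sc C.~Lescop} -- A combinatorial definition of the $\Theta$-invariant from Heegaard diagrams, arXiv preprint, February 2014.

\bibitem[Les20]{lesbook} {\sc C.~Lescop} -- \emph{Invariants of links and $3$-manifolds from graph configurations}, arXiv:2001.09929.

\bibitem[Mas14]{mas} {\sc G.~Massuyeau} -- Splitting formulas for the LMO invariant of rational homology three-spheres, \emph{Algebr. Geom. Topol.} {\bf 14} (2014); arXiv:1309.4565.

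\bibitem[Ng98]{ng} {\sc K.~Y.~Ng} -- Groups of ribbon knots, \emph{Topology} {\bf 37} (1998), p.~441--458.

\bibitem[Ni13]{ni} {\sc Y.~Ni} -- Nonseparating spheres and twisted Heegaard Floer homology, \emph{Algebr. Geom. Topol.} {\bf 13} (2013), p.~1143--1159.

\bibitem[OS03]{osabs} {\sc P.~Ozsv\'ath and Z.~Szab\'o} -- Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary, \emph{Adv. Math.} {\bf 173} (2003), p.~179--261.

\bibitem[OS04]{osknots} {\sc P.~Ozsv\'ath and Z.~Szab\'o} -- Holomorphic disks and knot invariants, \emph{Adv. Math.} {\bf 186} (2004), p.~58--116.

\bibitem[OS08]{osint} {\sc P.~Ozsv\'ath and Z.~Szab\'o} -- Knot Floer homology and integer surgeries, \emph{Algebr. Geom. Topol.} {\bf 8} (2008), p.~101--153.

\bibitem[OS11]{osrat} {\sc P.~Ozsv\'ath and Z.~Szab\'o} -- Knot Floer homology and rational surgeries, \emph{Algebr. Geom. Topol.} {\bf 11} (2011), p.~1--68.

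\bibitem[Tau90]{taubes} {\sc C.~H.~Taubes} -- Casson's invariant and gauge theory, \emph{J. Differential Geom.} {\bf 31} (1990), p.~547--599.

\bibitem[Wan22]{wang} {\sc J.~Wang} -- The cosmetic crossing conjecture for split links, \emph{Geom. Topol.} {\bf 26} (2022).

\end{thebibliography}
\end{document}
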